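# Quantum Geometry from Convergent β-Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum mechanics limit of the convergent multi-cut β-ensemble exists for polynomial potentials of any degree. This holds at arbitrary coupling for small fillings, and at arbitrary positive fillings for small coupling. The fillings and the derivatives of the free energy are exactly given by Wronskians of a polynomial Schrödinger equation. The Nekrasov–Shatashvili condition, the Zinn-Justin–Jentschura condition and the Dunne–Ünsal relation thereby become statements about analytic functions at finite ħ. For the one-cut cubic ensemble no smallness is needed: it computes the exact ground state energy of the quartic oscillator in every dimension and at every positive coupling.

## 1 Introduction

Consider the tilted double well

$$-\psi''+\Big(\tfrac14(x^2-t)^2-jx\Big)\psi=E\psi .\tag{1.1}$$

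With $t=\frac14(2/\hbar)^{2/3}$ and $E=(4\hbar)^{-1/3}\mathcal E$, this is the problem studied by Krefl [1]. Zinn-Justin and Jentschura [2] encode its spectrum in two series $B(\mathcal E,\hbar)$ and $A=\frac1{3\hbar}+\dots$ through

$$\frac1{2\pi}\Gamma\Big(\frac{1+j-B}2\Big)\Gamma\Big(\frac{1-j-B}2\Big)\Big(-\frac2\hbar\Big)^Be^{-A}=-1 .\tag{1.2}$$

Conditions of this kind can be derived by resurgence [3]. The two series are linked by the Dunne–Ünsal relation [4],

$$\partial_B\mathcal E=-3\hbar\,(B+\hbar\,\partial_\hbar A).\tag{1.3}$$

Krefl found $\mathcal E$ and $A$, to low orders, in the saddle-point expansion of the cubic β-ensemble with $\beta\to0$ and $\beta$ times the number of eigenvalues fixed. He also matched the Nekrasov–Shatashvili (NS) condition [5] with the analogue of (1.2) for oscillator resonances, up to a shift in the Γ-functions. In [6] he derived the Schrödinger equation from the ensemble, taking the existence of the limit for granted.

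Recently Gahramanov [7] showed that Krefl's relation between $\mathcal E$ and $A$ is equivalent to (1.3) in perturbation theory, and treated the quartic ensemble. He points out that a non-perturbative continuation requires contour and Stokes data. All-orders relations at higher genus are given in [8].

On the ensemble side, Chekhov, Eynard and Marchal [9] solved the loop equations by sectorwise solutions of a Schrödinger equation and defined the corresponding cycles. Bourgine [10] studied the limit by collective field and Mayer expansions. That the NS free energy should generate the monodromy data of opers was proposed in [11]. Rigorous asymptotics are known in the same limit for real potentials [12–14], and for complex potentials at fixed β [15].

Here we work with the convergent complex integrals themselves, and obtain three results.

1. The limit exists, for any degree and any number of cuts, in the regimes listed in Theorem 1.
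2. Its A- and B-periods are exact Stokes data (Theorem 2). These formulas continue the free energy over the whole space of Schrödinger operators, away from a hypersurface, and give the exact quantization conditions.
3. The one-cut cubic ensemble is solved for all positive fillings and all positive couplings (Theorem 3).

Sections 2, 3 and 4 treat these in turn, and section 5 records what remains open. Appendix A contains the main estimate, which controls the cancellations in the complex integral.

## 2 The ensemble

### 2.1 Contours and free energy

Let $V=\sum_k t_kx^k$ have degree $d+1\ge2$. The directions at infinity split into open sectors $S_0,\dots,S_{2d+1}$, numbered counterclockwise, with $\operatorname{Re}V\to+\infty$ in the even ones and $\operatorname{Re}V\to-\infty$ in the odd ones.

Take disjoint oriented contours $\Gamma_1,\dots,\Gamma_m$. Each is parametrized by an injective semialgebraic $C^2$ map $x_i:\mathbb R\to\mathbb C$ with $x_i'\neq0$ and $\operatorname{Re}V(x_i(y))\ge c_0y^2-C$, where $c_0>0$. Its ends have limiting directions inside two different even sectors.

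The main example is $V=W/\hbar$, where $W$ has $d$ simple critical points $p_i$ with distinct values of $\operatorname{Im}W$. Define the thimbles by $W(X_i(s))=W(p_i)+s^2/2$, $X_i(0)=p_i$, and put $x_i(y)=X_i(\sqrt\hbar\,y)$. They cut the plane into $d+1$ regions. A steepest descent path entering a region from a critical point cannot cross a thimble, so it ends in an odd sector. Hence each region contains exactly one odd sector.

Let $L(x,x')$ be a continuous branch of $\log(x-x')$ when $x$ follows $x'$ on one contour, or when $x\in\Gamma_i$, $x'\in\Gamma_j$ with $i<j$. Extend it symmetrically. In the parameters,

$$L=\delta_{ij}\log|y-y'|+k(y,y'),$$

where $e^k$ is $C^1$, semialgebraic and nowhere zero on $\mathbb R^2$. By Łojasiewicz's inequality, $\operatorname{Re}k$ grows at most logarithmically and $\nabla k$ at most polynomially. Also $\operatorname{Im}k$ is bounded, since the real and imaginary parts of $e^k$ change sign a bounded number of times on any segment.

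With $n_i$ eigenvalues on $\Gamma_i$, define

$$Z_\beta=\prod_i\frac{\beta^{-n_i}}{n_i!}\int\exp\Big(2\beta\sum_{a<b}L(x_a,x_b)-\sum_aV(x_a)\Big)\prod_adx_a .\tag{2.1}$$

For fillings $N_i$ with sum $N$, the mean-field equation for a complex density $\rho$ is

$$\rho=z_i\,e^{-V+2U}\ \text{ on }\Gamma_i,\qquad U(x)=\int L(x,x')\rho(x')\,dx',\qquad\int_{\Gamma_i}\rho=N_i .\tag{2.2}$$

Its free energy is

$$\mathcal F=\sum_iN_i(1-\log z_i)-\iint L\rho\rho .$$

**Theorem 1.** *Assume one of the following.*

*(a) $V$ and the contours are arbitrary with $\int_{\Gamma_i}e^{-V}dx\ne0$, and the $N_i>0$ are sufficiently small.*

*(b) $V=W/\hbar$ on the thimbles, the $N_i>0$ are arbitrary, and $\hbar>0$ is sufficiently small.*

*(c) $V$ is real and confining, the only contour is $\mathbb R$, and $N>0$ is arbitrary.*

*Then (2.2) has a solution, holomorphic in the fillings and in $V$ near the given values, with the following property. As $\beta\downarrow0$ and $\beta n_i\to N_i$,*

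$$\boxed{Z_\beta=e^{\mathcal F(\beta n_1,\dots,\beta n_m)/\beta}\prod_i(2\pi n_i)^{-1/2}\,\big(J+o(1)\big),\qquad J\neq0.}\tag{2.3}$$

*Moreover,*

$$\partial_{N_i}\mathcal F=-\log z_i,\qquad\partial_{t_k}\mathcal F=-\int x^k\rho .\tag{2.4}$$

In the real case (c) the limit of the free energy is known [13]. We include this case for use in section 3.

### 2.2 The mean-field solution

Work on the union of the parameter lines $Y_i$, and put $w=e^{-V}x_i'$. We regard $(w,k,N_i)$ as independent data, and use spaces of continuous functions with norms

$$\sup e^{2cy^2}|w|,\qquad\sup\frac{|k|}{1+|y|+|y'|},\qquad\sup\frac{|U|}{1+|y|},$$

where $c>0$ is small. Let $\mu_i$ be $we^{2U}dy$ on $Y_i$, normalized to mass one. Then (2.2) reads

$$U-\sum_jN_j\int L(\cdot,y')\,\mu_j(dy')=0 .$$

The left side is holomorphic in $U$ and the data. Its $U$-derivative is $1-2T$, where

$$Tf=\sum_jN_j\int L(\cdot,y')\big(f(y')-\mu_j(f)\big)\mu_j(dy').$$

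We use two kinds of *base point*.

**(I)** All $N_i=0$, $U=0$ and $\int_{Y_i}w\neq0$. Here $T=0$.

**(II)** $k=0$, all $N_i>0$, and $-\log w$ is a real confining polynomial on each line. The lines decouple. On each, (2.2) has a positive solution with $U$ continuous and of logarithmic growth, namely the thermal equilibrium measure [13, Lemma 3.2], [14].

At (II), $T$ is compact, since it maps the unit ball to a locally equicontinuous family with a uniform logarithmic bound. Suppose $f=2Tf$, and let $f_j=f-\mu_j(f)$ on $Y_j$. Then

$$\int|f_j|^2d\mu_j=2N_j\iint\log|y-y'|\,\overline{f_j(y)}f_j(y')\,d\mu_jd\mu_j\le0,$$

because the logarithmic kernel is negative on measures of mass zero. So $f_j=0$ and $f=2Tf=0$. Thus $1-2T$ is invertible, and the implicit function theorem gives a holomorphic solution near every base point.

Case (a) is near (I), and case (c) is (II). In case (b) we may rescale $w$ on each line and subtract a constant from $k$ on each pair of lines, since this changes neither $\mu_i$ nor the integral (2.6) below. The data become

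$$w=e^{-y^2/2}\frac{X_i'(\sqrt\hbar y)}{X_i'(0)},\qquad k=k_1(\sqrt\hbar y,\sqrt\hbar y')-k_1(0,0),$$

where $k_1$ is the kernel at $\hbar=1$. We have $|k_1(s,s')-k_1(0,0)|\le C(|s|+|s'|)$ and $\log X_i'(s)=k_1(s,s)$. The data therefore lie within $O(\sqrt\hbar)$ of a Gaussian base point (II).

In all cases $|x|^{d+1}\le C(\operatorname{Re}V+C)$ on the contours, so $w$ is holomorphic in the coefficients of $V$.

Varying the normalization in (2.2) gives

$$N_i\,\delta\log z_i=\delta N_i+\int_{\Gamma_i}(\delta V-2\delta U)\rho .$$

Together with $\delta\iint L\rho\rho=2\int\delta U\rho$, this proves (2.4).

At the Gaussian point, Mehta's integral and (2.3) give $\partial_N\mathcal F=\log(\sqrt{2\pi}\,\Gamma(N))$. Restoring the constants, we find in case (b)

$$\partial_{N_i}\mathcal F=-V(p_i)+(2N_i+1)\log x_i'(0)+2\sum_{j\ne i}N_jL(p_i,p_j)+\log\big(\sqrt{2\pi}\,\Gamma(N_i)\big)+O(\sqrt\hbar),\tag{2.5}$$

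where $x_i'(0)^2=1/V''(p_i)$ and $\log x_i'(0)=k(0,0)$.

### 2.3 The limit

Take the solution with fillings exactly $\beta n_i$. Put $u_j(y)=\int L(y,\cdot)\,d\mu_j$ and $L_{ij}=\mu_i(u_j)$. The *centered* kernel is

$$\bar L(y,y')=L(y,y')-u_j(y)-u_i(y')+L_{ij}\qquad(y\in Y_i,\ y'\in Y_j).$$

It integrates to zero in either variable. Let $D=2u_i-L_{ii}$ on $Y_i$, and define

$$J_\beta(\tau)=\int\exp\Big(\tau\beta\sum_{a\ne b}\bar L(y_a,y_b)-\tau\beta\sum_aD(y_a)\Big)\prod_ad\mu(y_a).\tag{2.6}$$

Substituting $e^{-V}dx=(N_i/z_i)e^{-2U}d\mu_i$ shows that the integral in (2.1) equals

$$\prod_i(N_i/z_i)^{n_i}\;e^{-\beta^{-1}\iint L\rho\rho}\,J_\beta(1).$$

By Stirling's formula, it remains to show that $J_\beta(1)$ has a nonzero limit. The difficulty is that the total variation of $\prod_a\mu$ grows exponentially with $n=\sum n_i$. Appendix A proves the following.

**Proposition.** *For data near a base point, $J_\beta(\tau)$ is holomorphic and bounded, uniformly for large $n$, on a connected complex neighbourhood of $[0,1]$.*

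A Taylor coefficient of (2.6) at $\tau=0$ is a finite sum over multigraphs with edges $\bar L$ and marks $D$. A graph with $e$ edges, $f$ marks and $v$ vertices contributes $O(\beta^{e+f-v})$. It vanishes if it has an unmarked vertex of degree one. Hence only unions of cycles and isolated once-marked vertices survive as $\beta\to0$.

By Vitali's theorem, $J_\beta$ converges on the whole neighbourhood. Near $\tau=0$ the limit is

$$J(\tau)=\exp\Big(-\tau\int D\rho+\sum_{l\ge2}\frac{(2\tau)^l}{2l}\operatorname{tr}\bar T^{\,l}\Big),$$

where $\bar T$ is the Hilbert–Schmidt operator with kernel $\bar L\rho$. In terms of the regularized Fredholm determinant,

$$J(\tau)^2\,{\det}_2(1-2\tau\bar T)=e^{-2\tau\int D\rho}.$$

The determinant is entire, so this identity continues to $\tau=1$ and forces $J(1)\ne0$. This proves Theorem 1. ∎

## 3 Non-perturbative quantum geometry

### 3.1 Exact periods

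Define

$$P(x)=\int\frac{V'(x)-V'(x')}{x-x'}\rho(x')\,dx' .$$

This polynomial has degree at most $d-1$. By (2.4), its coefficients are linear combinations of $N$ and the $\partial_{t_k}\mathcal F$. Consider

$$\psi''=\Big(\tfrac14V'^2+\tfrac12V''-P\Big)\psi,\tag{3.1}$$

and write $[f,g]=fg'-f'g$.

We use the following facts [16]. Each sector $S_q$ has a recessive solution $\psi_q$, unique up to scale. Solutions recessive in adjacent sectors are independent. We may normalize $\psi_q\simeq x^Ne^{-V/2}/V'$ for even $q$ and $\psi_q\simeq x^{-N}e^{V/2}$ for odd $q$, and $\psi_q$ is then entire in the coefficients of $P$ and in $t_1,\dots,t_{d-1}$. For even $q$, any solution $\psi$ satisfies $x^Ne^{-V/2}\psi\to[\psi_q,\psi]$ in $S_q$.

**Theorem 2.** *For each region $R$ in the complement of the contours,*

$$\psi_R(x)=\exp\Big(\tfrac12V(x)-\int\log(x-x')\rho(x')\,dx'\Big)$$

*solves (3.1) and is recessive in every odd sector of $R$. Let $\Gamma_i$ run from $S_p$ to $S_q$, with solutions $\psi_+$ on its left and $\psi_-$ on its right. Then*

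$$\boxed{e^{2\pi iN_i}=\frac{[\psi_q,\psi_+]\,[\psi_p,\psi_-]}{[\psi_q,\psi_-]\,[\psi_p,\psi_+]},}\tag{3.2}$$

$$\boxed{-2\pi i\,\exp\Big(2\pi i\sum_j\kappa_jN_j-\partial_{N_i}\mathcal F\Big)=\frac{[\psi_+,\psi_-]}{[\psi_q,\psi_+]\,[\psi_q,\psi_-]}.}\tag{3.3}$$

*Here $\kappa_j$ is the integer $\lim(L(x,x')-\log x)/\pi i$, for fixed $x'\in\Gamma_j$ and $x\to\infty$ along the end of $\Gamma_i$ in $S_q$. The branch of $\log x$ is the one used for $\psi_q$. Formula (3.3) also holds with the other end in place of this one.*

*Proof.* In the parameter $y$ the density has Gaussian decay, so $U$ is locally Hölder continuous. By (2.2) the same holds for $\rho$, with rapidly decaying constants. Hence $U'=\mathrm{p.v.}\!\int\rho(x')\,dx'/(x-x')$ is continuous and polynomially bounded, and

$$\rho'=(2U'-V')\rho .$$

Let $G(x)=\int\rho(x')\,dx'/(x-x')$ off the contours. Integrate the last equation against $1/(x-x')$, integrate by parts on the left, and symmetrize the double integral on the right. This gives

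$$G'=G^2-V'G+P .$$

Since $\psi_R'/\psi_R=V'/2-G$, this is (3.1). In an odd sector of $R$, $|\psi_R|$ is at most $|e^{V/2}|$ times a power of $|x|$, so $\psi_R$ is recessive.

On $\Gamma_i$, Plemelj's formula $G_+-G_-=-2\pi i\rho$ gives

$$\big(\log(\psi_+/\psi_-)\big)'=2\pi i\rho,\qquad[\psi_+,\psi_-]=-2\pi i\,\rho\,\psi_+\psi_- .\tag{3.4}$$

Both (3.2) and (3.3) are independent of the normalization of $\psi_\pm$. Choose the branches $\log_\pm(x-x')$ on the two sides so that $\log_\pm(x-x')-\log x\to0$ along the chosen end, for each fixed $x'$. The Gaussian decay of $\rho$ then gives $\psi_\pm\simeq x^{-N}e^{V/2}$ along that end, so $[\psi_q,\psi_\pm]=1$. The same argument at the other end shows $[\psi_p,\psi_\pm]\ne0$.

The ratio $\psi_+/\psi_-$ tends to $[\psi_q,\psi_+]/[\psi_q,\psi_-]$ in $S_q$, and similarly in $S_p$. Integrating the first equation of (3.4) gives (3.2).

On $\Gamma_i\times\Gamma_j$ the function $2L-\log_+-\log_-$ is constant. This includes $j=i$, since $\log_+$ and $\log_-$ jump by opposite amounts $\pm i\pi$ at $x=x'$. The constant is $2\pi i\kappa_j$, so (2.2) gives

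$$\rho\,\psi_+\psi_-=z_i\,e^{2\pi i\sum_j\kappa_jN_j}.$$

The second equation of (3.4) and (2.4) now give (3.3). ∎

In case (c) this says that $\rho=z_1/|\psi_+|^2$, where $\psi_+$ is recessive in all odd sectors of the upper half-plane at once. For Gaussian $V$ this is the parabolic cylinder density of [12].

Suppose now that there are $d$ contours and each region contains one odd sector, as for thimbles. Keep $t_d$ and $t_{d+1}$ fixed.

**Corollary 1.** *As a function of $(t_1,\dots,t_{d-1},P)\in\mathbb C^{2d-1}$, the free energy continues analytically along every path on which the Wronskians in (3.2) and (3.3) do not vanish. Equations (3.2) and (3.3) persist, and so does (2.4) wherever the $N_i$ are local coordinates.*

*Proof.* By (3.2), the map from the $d$ fillings to the $d$ coefficients of $P$ has a local holomorphic left inverse. It is therefore locally biholomorphic. By (3.2) and (3.3), $N_i$ and $\log z_i$ continue along the stated paths. The moments $M_k=\int x^k\rho$ with $k\le d-1$ are polynomials in $(t,P)$, by triangular inversion of the definition of $P$. Hence the closed form

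$$d\mathcal F=-\sum_i\log z_i\,dN_i-\sum_kM_k\,dt_k$$

continues, and so does its primitive. ∎

This is the continuation with Stokes data asked for in [7]. In particular, it reaches the negative fillings used in [1].

### 3.2 Exact quantization

Suppose that $\Gamma_2$ ends and $\Gamma_1$ begins in the same sector $S_q$, and that both have the region $R$ on their right. Choose the branches of $L$ so that $\kappa$ is the same at these two ends, as happens when the contours are joined there into one. Let $R_1$ and $R_2$ be the regions on their left.

**Corollary 2.** *The NS condition*

$$\exp\big(\partial_{N_1}\mathcal F-\partial_{N_2}\mathcal F\big)=1$$

*holds if and only if $\psi_{R_1}$ and $\psi_{R_2}$ are proportional. In that case (3.1) has a solution recessive in the odd sectors of both regions.*

*Proof.* Put $u(\psi)=[\psi,\psi_R]/([\psi_q,\psi][\psi_q,\psi_R])$. The Plücker identity gives

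$$u(\psi)-u(\tilde\psi)=\frac{[\psi,\tilde\psi]}{[\psi_q,\psi]\,[\psi_q,\tilde\psi]}.\tag{3.5}$$

By (3.3), $u(\psi_{R_1})/u(\psi_{R_2})=z_1/z_2$. ∎

### 3.3 The double well

Take $V=x^3/3-tx$, with $S_k$ centered on $\arg x=k\pi/3$. Then $P=Nx+M_1$, and (3.1) is (1.1) with

$$j=N_1+N_2-1,\qquad E=\partial_t\mathcal F .$$

For $0<\arg t<2\pi/3$, the thimble $\Gamma_1$ through $\sqrt t$ runs from $S_2$ to $S_0$, and the thimble $\Gamma_2$ through $-\sqrt t$ runs from $S_4$ to $S_2$. After rescaling $x$, case (b) applies for large $|t|$. We are in the situation of Corollary 2, with $q=2$ and $(\psi_{R_1},\psi_{R_2},\psi_R)\propto(\psi_1,\psi_3,\psi_5)$.

Write $[kl]=[\psi_k,\psi_l]$. By (3.2) and (3.5), $1-e^{2\pi iN_1}=u(\psi_1)/u(\psi_0)$. Combining this with $z_1/z_2=u(\psi_1)/u(\psi_3)$ gives

$$\boxed{\frac{z_1}{z_2}-1=\frac{[13][25]}{[21][35]},\qquad\big(1-e^{2\pi iN_1}\big)\frac{z_2}{z_1}-1=\frac{[30][25]}{[23][05]}.}\tag{3.6}$$

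By continuation these identities hold for all $(t,j,E)$, including real $t$. The second expression is entire. Its factor $[30]$ is the spectral determinant of (1.1) on the real line, and $[25]$ vanishes only where $e^{2\pi iN_1}$ is infinite. So every bound state satisfies

$$\big(1-e^{2\pi iN_1}\big)\,e^{\partial_{N_1}\mathcal F-\partial_{N_2}\mathcal F}=1,\tag{3.7}$$

and every solution with $N_1$ finite is a bound state.

To recover the familiar form, put $B=N_1-N_2$ and define $A$ by

$$\frac{z_1}{z_2}=i\,e^{i\pi N_2}\,(8t^{3/2})^B\,\frac{\Gamma(N_2)}{\Gamma(N_1)}\,e^{-A}.\tag{3.8}$$

The joined branches have $L(p_1,p_2)=\log2\sqrt t$, $\log x_1'(0)=-\frac12\log2\sqrt t$ and $\log x_2'(0)=\log x_1'(0)+i\pi/2$. Then (2.5) gives $A=\frac43t^{3/2}+o(1)$ in case (b). In the variables of the introduction, $\frac43t^{3/2}=1/(3\hbar)$ and $8t^{3/2}=2/\hbar$.

By Euler's reflection formula, (3.7) is exactly (1.2), with $(-1)^B=e^{-i\pi B}$. The NS condition $z_1=z_2$ becomes

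$$\frac{\Gamma\big(\frac{1+j+B}2\big)}{\Gamma\big(\frac{1+j-B}2\big)}=i\,e^{i\pi(1+j-B)/2}\Big(\frac2\hbar\Big)^Be^{-A}.$$

The shift of the Γ-functions found in [1] is absent here, because of the factors $1/n_i!$ in (2.1). By (3.6), this condition quantizes (1.1) with decay in $S_1$ and $S_3$. The real double well requires the extra factor in (3.7).

Finally, at fixed $j$ we have $2\partial_B\mathcal F=-\log(z_1/z_2)$. Differentiating in $t$ gives

$$\boxed{2\,\partial_BE=\partial_tA-\frac{3B}{2t}.}$$

This is Krefl's relation, equivalently (1.3), now as an identity between analytic functions.

## 4 The cubic at finite coupling

Now put all $n$ eigenvalues on the line $x=i\lambda-\eta$, with $\eta>0$ and $t$ real. Dropping a constant phase, we define

$$Z_\beta=\frac{\beta^{-n}}{n!}\int_{\mathbb R^n}|\Delta(\lambda)|^{2\beta}\prod_ae^{i(\lambda_a+i\eta)^3/3+it(\lambda_a+i\eta)}\,d\lambda_a .\tag{4.1}$$

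The integral converges absolutely. For $s>0$ let $\nu_s=u^{s-1}du/\Gamma(s)$ on $[0,\infty)$, and let $\nu_0=\delta_0$. Define

$$H_s=-u\partial_u^2-s\partial_u+u^2+tu,\qquad K_sf(u)=\int\operatorname{Ai}(t+u+v)f(v)\,\nu_s(dv).$$

With $u=r^2/4$, $H_s$ is the radial part of $-\Delta+\frac t4r^2+\frac1{16}r^4$ in dimension $2s$. For $t>0$ this is $\sqrt t$ times $\frac12(-\Delta+r^2)+gr^4$, with $g=t^{-3/2}/4$.

Let $e_0<e_1<\dots$ be the eigenvalues of $H_s$, with eigenfunctions $\phi_k$ regular at $u=0$. They depend analytically on $(s,t)$, with locally uniform superexponential decay. Let $a_1\approx-2.338$ be the largest zero of Ai.

**Theorem 3.** *For all $s>0$, real $t$ and $k\ge0$, one has $K_s\phi_k=\Lambda_k\phi_k$ with $\Lambda_k\ne0$, and*

$$\partial_se_k=-\partial_t\log|\Lambda_k| .\tag{4.2}$$

*For all $t>a_1$ and $N>0$, the integral (4.1) is positive. As $\beta\downarrow0$ and $\beta n\to N$,*

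$$\boxed{\beta\log Z_\beta\to\mathcal F=\int_0^N\log\big(2\pi\Gamma(s)\Lambda_0(s,t)\big)\,ds,\qquad-\partial_t\mathcal F=e_0(N,t).}\tag{4.3}$$

This covers every $g>0$, the pure quartic oscillator $t=0$, and a range of negative mass terms.

Airy operators commuting with quartic Hamiltonians are known [17]. Reading the tridiagonal model as a chain with slowly varying parameter is Spohn's idea, introduced for real potentials [18]. What we add is that the chain of the oscillatory integral (4.1) is positive and has $K_s$ as its transfer operator.

### 4.1 The commuting operator

The Airy equation gives

$$H_s\operatorname{Ai}(t+u+v)=-uv\operatorname{Ai}(t+u+v)-s\operatorname{Ai}'(t+u+v),\tag{4.4}$$

which is symmetric in $u$ and $v$. Since $H_s$ is symmetric in $L^2(\nu_s)$, the function $K_s\phi_k$ is a regular solution of the same equation as $\phi_k$. It is therefore a multiple $\Lambda_k\phi_k$.

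If $\Lambda_k=0$, then $K_s\phi_k$ vanishes on all of $\mathbb R$ by analyticity. The formula $\int e^{pu}\operatorname{Ai}(u)\,du=e^{p^3/3}$, for $p>0$, would then make the Laplace transform of $\phi_k\nu_s$ vanish. This is impossible.

We have $\partial_sH_s=-\partial_u$ and $(\partial_tK_s)\phi_k=(K_s\phi_k)'=\Lambda_k\phi_k'$. Differentiate the two eigenvalue equations and pair with $\phi_k$ in $L^2(\nu_s)$. This gives

$$-\partial_se_k=\frac{\langle\phi_k,\phi_k'\rangle}{\langle\phi_k,\phi_k\rangle}=\frac{\partial_t\Lambda_k}{\Lambda_k},$$

which is (4.2).

### 4.2 The limit

Let $\mathsf J$ be the Jacobi matrix with diagonal entries $c_1,\dots,c_n$ and off-diagonal entries $\sqrt{u_1},\dots,\sqrt{u_{n-1}}$. The Dumitriu–Edelman theorem [19], normalized by Mehta's integral, states that for symmetric integrable $f$

$$\int f\,|\Delta|^{2\beta}d\lambda=\prod_{k=1}^n\frac{\Gamma(1+\beta k)}{\Gamma(1+\beta)}\int f(\operatorname{spec}\mathsf J)\prod_{k=1}^ndc_k\prod_{k=1}^{n-1}\nu_{\beta k}(du_k).$$

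With $u_0=u_n=0$,

$$\tfrac13\operatorname{tr}(\mathsf J+i\eta)^3=\sum_k\Big(\tfrac13(c_k+i\eta)^3+(u_{k-1}+u_k)(c_k+i\eta)\Big).$$

The integral over $c_k$ thus gives $2\pi\operatorname{Ai}(t+u_{k-1}+u_k)$, and

$$Z_\beta=\prod_{k=1}^n\frac{2\pi\Gamma(\beta k)}{\Gamma(1+\beta)}\;\big(K_{(n-1)\beta}\cdots K_\beta K_0\,1\big)(0).\tag{4.5}$$

For $t>a_1$ all kernels are positive, and so are $\phi_0$ and $\Lambda_0$. At $s=0$, set $\phi_0=\operatorname{Ai}(t+u)$ and $\Lambda_0=\operatorname{Ai}(t)$.

Fix $s_0\ge0$ and $0<\epsilon<1$, and let $\phi,\Lambda$ be the ground state data at $s_0$. The function $K_{s_0}1$ is bounded and vanishes at infinity. So for small $\alpha>0$,

$$\alpha K_{s_0}1\le\tfrac12\epsilon\Lambda\phi+\alpha(1-\epsilon)\Lambda .$$

Put $f_+=\phi+\alpha$ and $f_-=\max(\phi-\alpha,0)$. It follows that

$$K_sf_+\le(1+\epsilon)\Lambda f_+,\qquad K_sf_-\ge(1-\epsilon)\Lambda f_-\tag{4.6}$$

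at $s=s_0$, with a margin of at least $\epsilon\Lambda\alpha/2$ on the supports of $f_\pm$. The maps $s\mapsto K_sf_\pm$ are continuous in the supremum norm, including at $s=0$. So (4.6) holds for all $s$ near $s_0$. Pairing with the ground state at $s$ shows that $|\Lambda_0(s)/\Lambda-1|\le\epsilon$ there.

Cover $[0,N+1]$ by finitely many such intervals, and iterate (4.6) in (4.5). Passing from one interval to the next costs a factor independent of β. Indeed, $f_+$ is bounded above and below, while $f_-$ has compact support and $K_sf_-$ is bounded below on compact sets. Hence β times the logarithm of the last factor in (4.5) eventually lies within $O(\epsilon)$ of $\int_0^N\log\Lambda_0\,ds$. The prefactor is a Riemann sum, and the first part of (4.3) follows.

By (4.2), the second part follows once $e_0(s,t)\to0$ as $s\to0$, locally uniformly in $t>a_1$. Let $f=\operatorname{Ai}(t+u)$, so that $H_sf=-sf'$ by (4.4). Pairing with $\phi_0$ gives the first inequality below, and the variational principle gives the second:

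$$-s\,\sup\frac{f'}f\le e_0\le-s\,\frac{\langle f,f'\rangle}{\langle f,f\rangle}.$$

Both bounds are $O(s)$. This proves Theorem 3. ∎

## 5 Outlook

The functions $A$ and $B$ now have a definition at finite ħ in terms of convergent eigenvalue integrals, and the quantization conditions are identities for spectral determinants. Three points remain open.

First, for general complex $V$ we prove convergence only in the regimes of Theorem 1. Elsewhere, and in particular at the negative fillings of most double-well levels, $\mathcal F$ means the continuation of Corollary 1.

Second, we have compared $\mathcal F$ with the saddle-point series of [1] only at the order shown in (2.5). We do not claim that it is the Borel sum of that series.

Third, the chain (4.5) loses positivity for $t\le a_1$, and we have not determined its limit there.

## Appendix A Proof of the Proposition

Let $\gamma$ be the probability measure proportional to $e^{-cy^2}dy$ on each line. Near a base point, $|\mu_j|\le C_0\gamma$, and $d\mu_j/d\gamma$ depends continuously on the data in the supremum norm. Expectations $\mathbb E$ and norms $\|\cdot\|_p$ refer to independent variables with law $\gamma$.

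Let $\|h\|_*$ be the least $\epsilon$ such that $\mathbb E\,e^{|h(y,y')|/\epsilon}\le2$ on every pair of lines. By Jensen's inequality, centering is bounded in this norm.

### A.1 Small kernels

Define $s_r=0$ between different lines, and on one line put

$$s_r(y,y')=\int_0^r\Big(1-\frac{|y-y'|}\ell\Big)_+\frac{d\ell}\ell .$$

**Lemma.** *Let $h=-\lambda s_r+h'$, where $0\le\lambda\le\lambda_0$ and $\|h'\|_*\le\epsilon\le\frac14$. Suppose $r$ is small enough, depending on $\epsilon$ and $\lambda_0$. Then for all $v\ge2$, with $h_{ab}=h(y_a,y_b)$,*

$$\Big\|\sum_{a<b\le v}|h_{ab}|\Big\|_{4v}\le3\epsilon v^2,\qquad\mathbb E\exp\Big(\frac4v\sum_{a<b\le v}(\operatorname{Re}h_{ab})_+\Big)\le2^v .\tag{A.1}$$

*Proof.* Following Hoeffding's device for U-statistics, split the pairs into at most $v$ matchings. Terms within a matching are independent. By convexity, $X=(\epsilon v)^{-1}\sum|h'_{ab}|$ satisfies $\mathbb Ee^X\le2^{v/2}$. This gives the second bound, since $s_r\ge0$. It also gives $\|X\|_{4v}\le2v$, by the inequality $X^p\le(p/e)^pe^X$.

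The integrand $(1-|y-y'|/\ell)_+$ is the probability that $y$ and $y'$ share a cell of a randomly shifted grid of mesh $\ell$. Fix such a grid, put $\vartheta=\log^{-2}(1/\ell)$, and insert the points one at a time. Call a point *late* if its cell already holds more than $\vartheta v$ points.

There are at most $1/\vartheta$ such cells. So for small $\ell$, each point is late with conditional probability at most $C\ell/\vartheta\le\sqrt\ell$. The number $M$ of late points therefore satisfies $\mathbb E\,\ell^{-M/2}\le2^v$, whence $\|M^2\|_{4v}\le C\vartheta v^2$.

The number of pairs sharing a cell is at most $\vartheta v^2+M^2$. Averaging over shifts and integrating against $d\ell/\ell$ gives

$$\Big\|\sum_{a<b\le v}s_r(y_a,y_b)\Big\|_{4v}\le\frac{Cv^2}{\log(1/r)} .$$

This completes the first bound. ∎

### A.2 Removing the repulsive part

Below, $N=\beta n$, and $\epsilon$ is a small number to be fixed at the end. Constants $C$ are independent of $\epsilon$, while constants $C'$ may depend on it. Neither depends on $n$ or $\tau$.

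Consider a base point (II), with positive measures $\mu_j^0$. On each line,

$$L_r:=\log|y-y'|+s_r=\log r-1+\int_r^\infty\Big(1-\Big(1-\frac{|y-y'|}\ell\Big)_+\Big)\frac{d\ell}\ell .$$

This kernel is continuous, grows logarithmically, and is negative semidefinite on measures of mass zero. Round each $y$ towards zero to a point $\hat y$ of a finite set. By dominated convergence, $\|L_r(y,y')-L_r(\hat y,\hat y')\|_*$ can be made arbitrarily small.

Centered at $\mu^0$, the rounded kernel has the form $-\varphi(y)\cdot\varphi(y')$. Here $\varphi$ is a bounded real vector-valued function with $\mu^0_j(\varphi)=0$. This kernel has Hilbert–Schmidt norm at most $C$, so

$$\|\eta\cdot\varphi\|_2\le C|\eta| .$$

Put $\bar\varphi=\varphi-\mu_j(\varphi)$ on $Y_j$. Let $\tau$ be close to some $\sigma\in[0,1]$, and let the data be close to the base point. Since $\sup_y\int s_r\,d\gamma\to0$ as $r\to0$, we can arrange that

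$$2\tau N\bar L=-2\sigma N\,\bar\varphi(y)\cdot\bar\varphi(y')+h,$$

where $h$ is centered and satisfies the hypotheses of the Lemma.

At a base point (I), $N$ is small. The same decomposition then holds for $|\tau|\le2$ with $\varphi=0$ and $\lambda=0$. In both cases the second bound in (A.1), with $v=n$, shows that $J_\beta$ is holomorphic.

Let $\xi$ be a standard Gaussian vector and $\eta=\sqrt{2\sigma N/n}\,\xi$. Gaussian linearization gives

$$J_\beta(\tau)=\mathbb E_\xi\int\exp\Big(\frac1n\sum_{a<b}h_{ab}\Big)\prod_ag(y_a)\,d\mu(y_a),\qquad g=e^{i\eta\cdot\bar\varphi+b/n},\tag{A.2}$$

where $b=\sigma N\bar\varphi\cdot\bar\varphi-\tau ND$ has at most linear growth.

After shrinking the neighbourhood of the base point, we claim that for large $n$

$$|\mu_j(g)|\le(1+C'/n)\,e^{\epsilon|\eta|^2},\qquad\|g-1\|_2\le C\big(|\eta|+n^{-1/2}\big)e^{\epsilon|\eta|}.\tag{A.3}$$

The second bound follows from $|\mu_j(\varphi)|\le\epsilon$ and $|e^{i\zeta}-1|\le|\zeta|e^{|\operatorname{Im}\zeta|}$.

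For the first bound, the term $b/n$ accounts for the factor $1+C'/n$, so consider $\mu_j(e^{i\eta\cdot\bar\varphi})$. Expand it to second order for $|\eta|\le\eta_0$, with $\eta_0$ small. The linear term vanishes, and $\mu_j((\eta\cdot\bar\varphi)^2)$ is arbitrarily close to the nonnegative form $\mu^0_j((\eta\cdot\varphi)^2)$. This gives the bound in that range. For $|\eta|\ge\eta_0$, use that the total variation of $\mu_j$ is arbitrarily close to one and that $|\mu_j(\varphi)|$ is arbitrarily small.

### A.3 The graph expansion

For $S\subset\{1,\dots,n\}$ put

$$F_S(\theta)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\exp\Big(\frac\theta n\sum_{a<b\in S'}h_{ab}\Big).$$

The exponential in (A.2) equals $\sum_SF_S(1)$. The Taylor coefficients of $F_S$ are sums over multigraphs on $S$ without isolated vertices.

By (A.3), the particles outside $S$ contribute at most $C'e^{C\epsilon|\xi|^2}$. Inside $S$, write $g=1+(g-1)$. It remains to bound

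$$f(\theta)=\int F_S(\theta)\prod_{a\in I}\big(g(y_a)-1\big)\prod_{a\in S}d\mu(y_a),\qquad I\subset S,\quad|S|=v\ge2,\quad|I|=l .$$

A graph with a vertex of degree one outside $I$ integrates to zero, because $h$ is centered. Hence $f$ vanishes at $\theta=0$ to order at least $q=\lceil v-l/2\rceil$.

Apply Taylor's theorem on the real interval $[0,1]$, where the short-range singularity remains repulsive. Hölder's inequality with exponents $4,4,2$ and (A.1) give

$$|f(1)|\le\frac{C^v}{q!}\Big(\frac{3\epsilon v^2}n\Big)^q\|g-1\|_2^l\le C^v\Big(\frac{\epsilon v}n\Big)^{v-l/2}\|g-1\|_2^l .$$

There are at most $(2en/v)^v$ pairs $(S,I)$ with $|S|=v$. Using (A.3) and $\epsilon|\eta|\le1+\epsilon|\eta|^2$, their total contribution is at most

$$C^ve^{C\epsilon|\xi|^2}\max_{l\le v}\ \epsilon^{v-l}\Big(\frac{\epsilon(1+|\xi|^2)}v\Big)^{l/2}\le\big(C\epsilon^{1/4}\big)^v\,e^{C\sqrt\epsilon\,(1+|\xi|^2)} .$$

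The last step uses $(x/v)^{l/2}\le e^x$ with $x=\sqrt\epsilon\,(1+|\xi|^2)$.

Now fix $\epsilon$ so small that the sum over $v$ converges and the total coefficient of $|\xi|^2$ in the exponent is below $1/2$. The Gaussian expectation in (A.2) is then bounded independently of $n$. ∎
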